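\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bw}{\mathrm{bw}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\half}{\tfrac12}
\newcommand{\arr}[1]{\xrightarrow{\;#1\;}}

\title[Palindromes of perfectly clustering words]{The palindromes of a
perfectly clustering word, by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{perfectly clustering word, palindrome, special factorization,
Burrows-Wheeler transform, symmetric discrete interval exchange}


\begin{document}

\begin{abstract}
Lapointe and Reutenauer characterized perfectly clustering Lyndon words by a
factorization in which the letters of the alphabet, taken in increasing order,
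alternate with palindromes. We give a short and self-contained proof of their
theorem. The induction through automorphisms of the free group is replaced by a
count of the fixed points of one reflection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Christoffel words can be recognized in many ways. One of them, found by Mantaci,
Restivo and Sciortino \cite{MRS}, makes sense on any ordered alphabet: up to
conjugation, they are the primitive binary words with a weakly decreasing
Burrows-Wheeler transform. Words with this property are called perfectly
clustering. They were studied by Simpson and Puglisi \cite{SP} and by Ferenczi
and Zamboni \cite{FZ}, and it is natural to ask which other descriptions of
Christoffel words carry over to them.

Lapointe and Reutenauer \cite{LR} showed that two classical ones do (Theorem
\ref{main} below). On the alphabet $\{a<b\}$, these say that each of the
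following conditions singles out the Christoffel words among the words $amb$:

- $m$ is a palindrome and $amb$ splits into two palindromes (de Luca and Mignosi
\cite{dLM});

- $bma$ is a conjugate of $amb$ (Pirillo \cite{P}).

The hard part of their theorem is to factorize a perfectly clustering Lyndon
word as $a_1\pi_1a_2\cdots\pi_{k-1}a_k$, where $a_1<\cdots<a_k$ are its letters
and the $\pi_h$ are palindromes. The proof in \cite{LR}, the only one that we
know of, is an induction on the length. It rests on the generation of perfectly
clustering words by automorphisms of the free group \cite{La} and on two results
of \cite{SP}, and it needs a series of lemmas to keep the palindromes positive
at each step.

Here we read the palindromes directly from the Burrows-Wheeler matrix. The rows
of the matrix and the gaps between them are the vertices of a labelled graph, in
which the rows form a cycle and the gaps form $k-1$ paths. Turning the matrix
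upside down reverses the arrows of this graph, and fixes exactly $k+1$ of its
vertices and arrows. At most two of these lie on the cycle, and at most one on
each path. So every path has one, and is therefore its own mirror image: its
label is the palindrome $\pi_h$. The proof uses no result from the literature.

Section \ref{basic} gives the definitions, constructs the graph, and traces the
origin of the ideas. The theorem is stated in Section \ref{statement}. Three
lemmas are established in Section \ref{lemmas}, and the theorem is deduced from
them in Section \ref{proof}. Section \ref{consequences} collects some
by-products.

\section{Perfectly clustering words}\label{basic}

\subsection{Words}

Words are taken over a totally ordered alphabet and compared lexicographically.
We write $|w|$ for the length of $w$, $|w|_a$ for the number of occurrences of
the letter $a$ in $w$, and $\tilde w$ for $w$ read backwards. If $\tilde w=w$,
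then $w$ is a {\em palindrome}; this includes the empty word. The {\em
conjugates} of $w$ are the words $vu$ such that $w=uv$. A nonempty word is {\em
primitive} if it is not a power of a shorter word; the $|w|$ factorizations
$w=uv$ with $v$ nonempty then give distinct conjugates. A {\em Lyndon word} is a
primitive word which is smaller than its other conjugates.

\subsection{The Burrows-Wheeler matrix}

Throughout, $w$ is a primitive word of length $n$, and $a_1<\cdots<a_k$ are the
letters that occur in it. Its conjugates $w_1<\cdots<w_n$ are the {\em rows} of
its {\em Burrows-Wheeler matrix}; we call $r=\rk(w_r)$ the {\em rank} of $w_r$.
The last letters of $w_1,\ldots,w_n$ form the {\em Burrows-Wheeler transform}
$\bw(w)$. The word $w$ is {\em perfectly clustering} if $\bw(w)$ is weakly
decreasing.

\subsection{The graph of a symmetric interval exchange}\label{graph}

Let $w$ be a perfectly clustering Lyndon word. Put $s_0=0$ and
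$s_h=|w|_{a_1}+\cdots+|w|_{a_h}$, so that $s_k=n$. For $h=1,\ldots,k$, consider
the open real intervals
$$
I_h=(s_{h-1},\,s_h),\qquad J_h=(n-s_h,\,n-s_{h-1}).
$$
The symmetric interval exchange translates each $I_h$ onto $J_h$. We let it act
on the set
$$
V=\{\half,\,1,\,\tfrac32,\,\ldots,\,n-1,\,n-\half\}.
$$
That is, $G$ denotes the directed graph with vertex set $V$ and labelled arrows
\begin{equation}\label{arrows}
x\arr{a_h}x+n-s_{h-1}-s_h\qquad (1\le h\le k,\quad x\in V\cap I_h).
\end{equation}
The $I_h$ are disjoint, and so are the $J_h$. Hence at most one arrow leaves,
and at most one arrow enters, any given vertex. The vertices which no arrow
enters are $n-s_1,\ldots,n-s_{k-1}$. No arrow joins an integer to a non-integer.
The {\em label} of a walk in $G$ is the word formed by the labels of its arrows.

We place the row $w_r$ at the vertex $r-\half$, and think of the integer $r$ as
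the gap between $w_r$ and $w_{r+1}$. Figure \ref{example} shows an example.

\begin{lemma}\label{cycle}
The non-integer vertices of $G$ form a single cycle $\Gamma$. The walk which
goes once around $\Gamma$, starting from $\half$, has label $w$.
\end{lemma}

\begin{proof}
The rows beginning with $a_h$ are those placed in $I_h$. Since $\bw(w)$ is
weakly decreasing, the rows ending with $a_h$ are those placed in $J_h$. The map
$a_hu\mapsto ua_h$ is an increasing bijection from the former to the latter, so
it is the translation (\ref{arrows}). Thus the arrow leaving a row $au$ is
$au\arr{a}ua$. Starting from $w_1=w$, these arrows visit the $n$ conjugates in
turn and spell $w$.
\end{proof}

\begin{lemma}\label{reflection}
If $x\arr{a}y$ is an arrow of $G$, then so is $n-y\arr{a}n-x$. The resulting
involution on the vertices and arrows of $G$, which sends the vertex $x$ to
$n-x$, fixes exactly one vertex, and exactly one arrow with each label.
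\end{lemma}

\begin{proof}
Let $a=a_h$. Then $y\in J_h$, so $n-y\in I_h$; moreover $(n-x)-(n-y)=y-x$. This
proves the first assertion. The fixed vertex is $n/2$. The arrow (\ref{arrows})
is fixed if and only if it ends at $n-x$, that is, $x=(s_{h-1}+s_h)/2$; and this
point does belong to $V\cap I_h$.
\end{proof}

We call this involution the {\em reflection}, and its $k+1$ fixed vertices and
arrows the {\em centres}.

\begin{figure}[ht]
\begin{gather*}
\Gamma:\quad
\tfrac12\arr{a}\tfrac{13}2\arr{\boxed{\scriptstyle c}}\tfrac32\arr{a}
\tfrac{15}2\arr{c}\tfrac52\arr{b}\tfrac72\arr{\boxed{\scriptstyle b}}
\tfrac92\arr{b}\tfrac{11}2\arr{c}\tfrac12\\[6pt]
P_1:\quad 6\arr{c}1\arr{\boxed{\scriptstyle a}}7\arr{c}2
\qquad\qquad
P_2:\quad 3\arr{b}\boxed{4}\arr{b}5
\end{gather*}
\caption{The graph of $w=acacbbbc$, for which $\bw(w)=cccbbbaa$, $s_1=2$,
$s_2=5$ and $n=8$. The four centres are boxed. One reads
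$w=a\cdot cac\cdot b\cdot bb\cdot c=aca\cdot cbbbc$.}\label{example}
\end{figure}

\subsection{Brief history of the ingredients}

The monotonicity used in Lemma \ref{cycle} goes back to Burrows and Wheeler
\cite{BW}. The lemma itself is the easy direction of a theorem of Ferenczi and
Zamboni \cite[Theorem 4]{FZ}, in the symmetric case; the translations already
appear in \cite{SP}. Lemma \ref{reflection} is the standard symmetry of these
exchanges. Bal\'a\v{z}i, Mas\'akov\'a and Pelantov\'a \cite{BMP} used the
midpoints of the intervals to find the palindromes in their codings, and Berk,
Trujillo and Wu \cite{BTW} study this symmetry together with the connections,
that is, the orbit segments joining two discontinuities.

The paths of Lemma \ref{paths} below are such connections, and Lemma \ref{key}
has a known geometric counterpart. On a translation surface in a hyperelliptic
component which consists of one horizontal cylinder, the hyperelliptic
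involution preserves every horizontal saddle connection; see Lindsey \cite{Li}
and Apisa \cite{Ap}. Our centres play the role of Weierstrass points. Finally,
the pairs of conjugates in Lemma \ref{rows}, and the conclusion of that lemma,
are taken from \cite[Section 4]{LR}; we only shorten the argument by summing
ranks. What we contribute is the direct derivation of the factorization from the
count of centres.

\section{The characterization of Lapointe and Reutenauer}\label{statement}

Following \cite{LR}, a {\em special factorization} of $w$ is an equality
\begin{equation}\label{special}
w=a_1\pi_1a_2\pi_2\cdots\pi_{k-1}a_k,
\end{equation}
in which $\pi_1,\ldots,\pi_{k-1}$ are arbitrary, possibly empty, words. It is
{\em palindromic} if all of them are palindromes. Listing the same factors in
the opposite order gives the word
$$
W=a_k\pi_{k-1}\cdots\pi_2a_2\pi_1a_1 .
$$

\begin{theorem}[Lapointe and Reutenauer \cite{LR}]\label{main}
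Let $w$ be a primitive word over a finite totally ordered alphabet. Then each of
the following properties implies the other two:

(i) $w$ is a Lyndon word and is perfectly clustering;

(ii) $w$ admits a palindromic special factorization, and $w=uv$ for some
palindromes $u,v$;

(iii) for some special factorization (\ref{special}) of $w$, the word $W$ is a
conjugate of $w$.
\end{theorem}

\section{Three lemmas}\label{lemmas}

In the first two lemmas, $w$ is a perfectly clustering Lyndon word and $G$ is
its graph. A path may consist of a single vertex.

\begin{lemma}\label{paths}
The integer vertices of $G$ form $k-1$ disjoint paths $P_1,\ldots,P_{k-1}$,
where $P_h$ starts at $n-s_h$. Adding $\half$ to the vertices of $P_h$ gives a
path in $\Gamma$ which has the same label and avoids the vertex $\half$.
\end{lemma}

\begin{proof}
If an integer $x$ lies in $I_h$, then so does $x+\half$. Hence adding $\half$
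sends arrows between integer vertices to arrows of $\Gamma$, with the same
labels; and it never produces the vertex $\half$. As $\Gamma$ contains no cycle
avoiding $\half$, there is no cycle on the integer vertices. They therefore form
disjoint paths, one for each vertex which no arrow enters.
\end{proof}

\begin{lemma}\label{key}
For $h=1,\ldots,k-1$, the path $P_h$ ends at $s_h$, and its label is a
palindrome.
\end{lemma}

\begin{proof}
If a connected component of $G$ contains a centre, then the reflection maps it
onto itself, reversing its direction. So a path contains at most one centre,
namely its middle vertex or middle arrow. The cycle $\Gamma$ contains at most
two: if its vertices and arrows are numbered by $\mathbb Z/2n\mathbb Z$ in the
order in which they are met, then the reflection has the form $t\mapsto c-t$,
and the equation $2t=c$ has at most two solutions.

There are $k+1$ centres and only $k-1$ paths. Hence every $P_h$ contains a
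centre, and is reversed onto itself by the reflection. Its last vertex is thus
$n-(n-s_h)=s_h$, and its label is equal to its own reversal.
\end{proof}

For the last lemma, let $w$ be any primitive word with a special factorization
(\ref{special}). With each $h\in\{1,\ldots,k-1\}$ and each factorization
$\pi_h=pq$ we associate two words,
\begin{equation}\label{pairs}
\begin{aligned}
X&=q\,(a_h\cdots\pi_1a_1)\,(a_k\pi_{k-1}\cdots a_{h+1})\,p,\\
Y&=q\,(a_{h+1}\cdots\pi_{k-1}a_k)\,(a_1\pi_1\cdots a_h)\,p.
\end{aligned}
\end{equation}
They are the conjugates of $W$ and of $w$, respectively, obtained by cutting
between $p$ and $q$.

\begin{lemma}\label{rows}
If $W$ is a conjugate of $w$, then $w$ is the first row of its matrix, and the
pairs $(X,Y)$ are exactly the pairs $(w_r,w_{r+1})$ of consecutive rows.
\end{lemma}

\begin{proof}
The choices of $(h,p,q)$ correspond bijectively to the $n-1$ places between two
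adjacent letters of $w$, and likewise of $W$. So $Y$ runs once through the rows
other than $w$, and $X$ runs once through the rows other than $W$. Consequently
$$
\sum_{(h,p,q)}\bigl(\rk(Y)-\rk(X)\bigr)=\rk(W)-\rk(w)\le n-1 .
$$
Each of the $n-1$ terms is at least $1$, because $X$ begins with $qa_h$ and $Y$
with $qa_{h+1}$. Hence every term equals $1$, and $\rk(w)=1$, $\rk(W)=n$. The
$n-1$ pairs are distinct, so they are all the pairs of consecutive rows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

(i) $\Rightarrow$ (ii). Let $\pi_h$ be the label of $P_h$, a palindrome by Lemma
\ref{key}. The vertex $s_{h-1}+\half$ lies in $I_h$. So (\ref{arrows}) and Lemmas
\ref{paths} and \ref{key} give the following walks in $\Gamma$:
$$
s_{h-1}+\half\arr{a_h}n-s_h+\half\arr{\pi_h}s_h+\half\quad(1\le h<k),
\qquad
s_{k-1}+\half\arr{a_k}\half .
$$
Put end to end, they lead from $\half$ back to $\half$, and by Lemma \ref{paths}
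they do not meet $\half$ in between. Thus they go once around $\Gamma$, and
$w=a_1\pi_1\cdots\pi_{k-1}a_k$ by Lemma \ref{cycle}.

Now cut this tour of $\Gamma$ at the vertex $n-\half$. We obtain $w=uv$, where
$u$ labels a walk from $\half$ to $n-\half$, and $v$ a walk from $n-\half$ to
$\half$. The reflection sends each of these walks to a walk with the same origin,
the same length and the reversed label. A walk in $G$ is determined by its origin
and its length, so $\tilde u=u$ and $\tilde v=v$.

\medskip

(ii) $\Rightarrow$ (iii). For a palindromic special factorization, we have
$W=\tilde w=\tilde v\tilde u=vu$, which is a conjugate of $w=uv$.

\medskip

(iii) $\Rightarrow$ (i). By Lemma \ref{rows}, $w$ is a Lyndon word, and any two
consecutive rows have the form $X<Y$ of (\ref{pairs}). If $p$ is nonempty, they
end with the same letter. Otherwise $X$ ends with $a_{h+1}$ and $Y$ with the
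smaller letter $a_h$. Hence $\bw(w)$ is weakly decreasing. \qed

\section{Consequences}\label{consequences}

Let $w$ be a perfectly clustering Lyndon word. We first recover the uniqueness
of the factorization, and the description of consecutive rows, both due to
\cite{LR}.

\begin{corollary}\label{unique}
Only one special factorization of $w$ satisfies (iii), and it is palindromic.
Its displayed letter $a_h$ is the starting point of the smallest conjugate
beginning with $a_h$. Any two consecutive rows can be written $qmp$ and
$q\tilde mp$, where $pq$ is one of the $\pi_h$.
\end{corollary}

\begin{proof}
Take a special factorization satisfying (iii), and let $q$ be empty in
(\ref{pairs}). Then $Y$ starts at the displayed letter $a_{h+1}$, and by Lemma
\ref{rows} the row just before it begins with $a_h$. So $Y$ is the smallest row
beginning with $a_{h+1}$; for $a_1$, the smallest row is $w$. Since $w$ is
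primitive, this determines the positions of the displayed letters. The
factorization is therefore the palindromic one built in Section \ref{proof}. The
last assertion is then read from (\ref{pairs}).
\end{proof}

The graph also tells where the middles of the palindromes lie. The first
assertion below is from \cite{LR}.

\begin{corollary}
The palindrome $\pi_h$ is empty if and only if $2s_h=n$. A letter $a$ of $w$ is
the middle letter of exactly one $\pi_h$ of odd length if $|w|_a$ is even, and of
none otherwise. Exactly one $\pi_h$ has even length if $n$ is even, and none
otherwise.
\end{corollary}

\begin{proof}
The path $P_h$ goes from $n-s_h$ to $s_h$, which gives the first assertion. By
the proof of Lemma \ref{key}, the middles of the paths are exactly the centres
outside $\Gamma$. The fixed arrow with label $a_j$ starts at
$(s_{j-1}+s_j)/2$, which is an integer if and only if $|w|_{a_j}$ is even. The
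fixed vertex $n/2$ is an integer if and only if $n$ is even.
\end{proof}

\end{document}
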